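# Orthogonal matrix polynomials and normal higher order recurrence relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Durán and Van Assche turns a $(2N+1)$-term recurrence relation with a Hermitian coefficient matrix into orthonormal $N\times N$ matrix polynomials on the real line. We assume only that the coefficient matrix commutes with its adjoint, and we impose no growth condition. The line is then replaced by an algebraic curve of degree at most $N$. A positive matrix measure on this curve exists after a Christoffel transformation whose determinant has degree at most $(N-1)(N-2)/2$. Discrete Sobolev orthogonal polynomials attain this bound for every $N$. No transformation is needed when the curve is a line or a conic. In particular, Favard's theorem holds for all normal $(2N+1)$-term recurrence relations if and only if $N\le2$.

## 1. Introduction

By Favard's theorem, polynomials generated by
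$$tp_n(t)=a_{n+1}p_{n+1}(t)+b_np_n(t)+a_np_{n-1}(t),\qquad a_n>0,\quad b_n\in\mathbb R,$$
are orthonormal for a positive measure on the real line. The same holds for matrix polynomials generated by a Hermitian block Jacobi matrix with invertible off-diagonal blocks [2].

Durán [8, 9] treated the higher order relation
$$h(t)p_n(t)=\sum_{k=n-N}^{n+N}J_{n,k}\,p_k(t),\qquad \deg p_n=n,\quad \deg h=N, \tag{1.1}$$
where terms with $k<0$ are omitted. Durán and Van Assche [10] showed that, when the band matrix $J$ is Hermitian, the $p_n$ can be assembled into $N\times N$ matrix polynomials $P_n$ that are orthonormal for a positive matrix measure on $\mathbb R$. Zagorodnyuk [17] expressed this orthogonality on radial rays.

The extensions to non-Hermitian $J$ known to us use a different kind of orthogonality. Branquinho, Foulquié-Moreno and Mañas obtain mixed multiple biorthogonality from positive bidiagonal factorizations, for bounded [5] and unbounded [6] matrices. For bounded $J$, Zagorodnyuk [18] obtains bilinear orthogonality relations on a circle.

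Here we keep Hilbert space orthonormality and let the measure live in the complex plane. If the $P_n$ are to form an orthonormal basis, then $J$ must be *normal*, meaning that $JJ^*=J^*J$ as band matrices. For bounded $J$ the spectral theorem shows that this is sufficient. The unbounded case is different, since formally normal operators need not have normal extensions [7, 14]. For scalar functionals on plane curves, positivity guarantees a representing measure in degree at most two [15] but not in general [13]. We determine exactly how large the failure can be for (1.1).

In Section 2 we show that a normal recurrence always has a positive matrix measure after a Christoffel transformation of degree at most
$$g_N=\tfrac12(N-1)(N-2).$$
In Section 3 we construct Sobolev inner products for which this number cannot be lowered. In Section 4 we return to Favard's theorem in its original form.

Our bound has an analogue in the work of Blekherman, Smith and Velasco [3], where the arithmetic genus controls sum-of-squares multipliers for a nonnegative form on a curve. Their use of solitary real points suggested our example. The proof also borrows two older ideas. One is to describe commuting operators by a linear pencil on a boundary space, as in Livšic's theory [11]. The other is the use of an extremal isotropic subspace, as in Vaaler's work on small zeros of quadratic forms [16].

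## 2. Normal recurrence relations and matrix polynomials

Every $p\in V=\mathbb C[t]$ has a unique expansion $p(t)=\sum_{j=0}^{N-1}t^jR_j(p)(h(t))$. The map $R=(R_0,\dots,R_{N-1})$ identifies $V$ with the space $\mathbb C[z]^N$ of row vectors, and $R(hp)=zR(p)$. As in [10], let $P_n$ be the matrix with rows $R(p_{nN}),\dots,R(p_{nN+N-1})$. Cutting $J$ into $N\times N$ blocks gives
$$zP_n=A_nP_{n+1}+B_nP_n+C_{n-1}P_{n-1},\qquad \det A_n\ne0,\quad P_{-1}=0. \tag{2.1}$$

Give $V$, and hence $\mathbb C[z]^N$, the inner product with $\langle p_n,p_m\rangle=\delta_{n,m}$. Let $T$ be multiplication by $h$. Since $J$ is banded, $T$ has an adjoint $T^*:V\to V$. Write $T=X+iY$ with $X,Y$ symmetric. Then $J$ is normal if and only if $XY=YX$.

In the normal case, Lemma 1 shows that the polynomials $a$ with $a(X,Y)=0$ are the multiples of one real polynomial $f$. We put
$$d=\deg f,\qquad \Gamma=\{z=x+iy:\ x,y\in\mathbb R,\ f(x,y)=0\}.$$
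A *positive matrix measure* will mean an $N\times N$ positive semidefinite Borel measure all of whose moments are finite.

**Theorem.** *Let $(p_n)$ satisfy (1.1) with $J$ normal. Then $1\le d\le N$. Put*
$$\gamma=\min\Big\{g_N,\ \big\lfloor\tfrac32N\max(d-2,0)\big\rfloor\Big\}.$$

*(a) There are an $N\times N$ matrix polynomial $\Phi$, with $\det\Phi\not\equiv0$ and $\deg\det\Phi\le\gamma$, and a positive matrix measure $M$ on $\Gamma$ such that*
$$\langle v\Phi,w\Phi\rangle=\int v(z)\,dM(z)\,w(z)^*,\qquad v,w\in\mathbb C[z]^N. \tag{2.2}$$

*(b) If $d\le2$, one can take $\Phi=I$, so that $\int P_n\,dM\,P_m^*=\delta_{n,m}I$.*

*(c) For every $N\ge3$ there is a normal recurrence for which (2.2), with $\det\Phi\not\equiv0$ and any positive matrix measure on $\mathbb C$, forces $\deg\det\Phi\ge g_N$.*

*Conversely, let $(P_n)$ satisfy (2.1), with $P_0$ constant and invertible. If the rows of the $P_n$ form an orthonormal basis of some $L^2(M)$, then the block matrix of (2.1) is normal. Whenever this block matrix is normal, there are unitary matrices $\Omega_n$ and an invertible matrix $S$ such that the $\Omega_nP_nS$ arise from a normal recurrence (1.1).*

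We prove (a) and (b) in 2.1–2.4, the converse in 2.5, and (c) in 3.2.

### 2.1 The curve

Replacing $h$ by $e^{-i\theta}h$ only rotates the variable $z$. The outer diagonal of $X$ then has the entries $\frac12(e^{-i\theta}J_{n,n+N}+e^{i\theta}\overline{J_{n+N,n}})$. Since $J_{n,n+N}\neq0$, none of them vanishes if $\theta$ avoids a countable set. We assume that such a rotation has been made.

Let $V_n=\operatorname{span}(p_0,\dots,p_{nN-1})$. The vectors $X^kp_j$ with $k<n$ and $j<N$ form a basis of $V_n$. This gives a second set of coordinates, $V\cong\mathbb C[x]^N$, in which $X$ is multiplication by $x$ and $V_n$ consists of the rows of degree less than $n$. The operator $Y$ commutes with $X$ and maps $V_1$ into $V_2$. So it is right multiplication by a matrix polynomial $\Pi(x)$ of degree at most one.

**Lemma 1.** *The ideal $\{a\in\mathbb C[x,y]:a(X,Y)=0\}$ has a real generator $f$ of degree $d\le N$. It is a product of distinct real polynomials $\varphi$. Each $\varphi$ is irreducible over $\mathbb C$, is monic in $y$ with $\deg_y\varphi=\deg\varphi$, and has a nonsingular real zero.*

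*Proof.* Let $f$ be the minimal polynomial of $\Pi$ over $\mathbb C(x)$. It divides $\det(y-\Pi(x))$, which is monic of degree $N$ in $y$ and has total degree $N$. Gauss's lemma and additivity of degrees show that $f$ and its monic factors are polynomials whose total degree equals their degree in $y$. Division by $f$ shows that $f$ generates the ideal. Taking adjoints shows that $f$ is real.

If the $a_j$ are real and $\sum a_j(X,Y)^2=0$, then $\sum\|a_j(X,Y)v\|^2=0$ for all $v$, so every $a_j(X,Y)$ vanishes. Thus $(f)$ is a real ideal of $\mathbb R[x,y]$. It follows that $f$ is squarefree and that each real irreducible factor has a nonsingular real zero [4, Lemma 4.1.5 and Theorem 4.5.1]. Such a factor is irreducible over $\mathbb C$, because all real zeros of a product of two conjugate polynomials are singular. ∎

### 2.2 Isotropic subbundles

Let $\mathcal C$ be a smooth projective complex curve with an antiholomorphic involution $P\mapsto\bar P$. For a rational function $a$ put $a^\#(P)=\overline{a(\bar P)}$. We regard a vector bundle $F$ as a family of lattices $F_P$ in its space of rational sections. A subspace of that space determines a subbundle, which we denote by the same letter.

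Let $H$ be a form on the rational sections, linear in the first argument, with $H(w,v)=H(v,w)^\#$. For a divisor $D=\bar D$, the dual of $F$ is given by
$$F^\vee_P=\{v: H(v,w)\in\mathcal O(D)_P\text{ for all }w\in F_{\bar P}\}.$$
We call $F$ *$D$-self-dual* if $F^\vee=F$. In that case $\deg F=\frac12\operatorname{rk}F\cdot\deg D$, and $\mathcal I^\perp/\mathcal I$ is again $D$-self-dual for every isotropic subspace $\mathcal I$. A *Lagrangian* is an isotropic subspace of half the dimension.

**Lemma 2.** *Suppose that $\mathcal C$ has genus $g$ and has a real point. Let $F$ be $D$-self-dual of rank $2r$ and have a Lagrangian. Put $m=\deg D$. Then $F$ has an isotropic line subbundle of degree at least $\lceil m/2\rceil-3g$. If $r=1$, it has one of degree at least $\lceil m/2\rceil-g$.*

*Proof.* Let $r=1$. Choose an isotropic basis $v,w$ of the rational sections with $H(v,w)=i$, and put $\tau(av+bw)=a^\#v+b^\#w$. Taking determinants in this basis, we have $H(p,q)=i\det(p,\tau q)$.

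Write $\det F=\mathcal O(D')$. Self-duality says that $F=(\tau F)(D-\bar D')$, and taking determinants gives $D'+\bar D'=2D$. So $D-\bar D'$ is the negative of its conjugate, and therefore equals $G-\bar G$ for some divisor $G$. Consequently $F(-G)$ is invariant under $\tau$.

After adding to $G$ a multiple of a real point, we may assume that $\deg G=\lceil m/2\rceil-g$. By Riemann–Roch,
$$\chi(F(-G))=m-2\deg G+2-2g\ge1.$$
The antilinear involution $\tau$ therefore fixes a nonzero global section $p$ of $F(-G)$. We have $H(p,p)=0$, and $p$ spans a line subbundle of $F$ of degree at least $\deg G$.

For general $r$, choose a Lagrangian $\Lambda$ of maximal degree. Let $L$ be a line subbundle of $F/\Lambda$, with preimage $\tilde L$ in $F$. The bundle $\tilde L/\tilde L^\perp$ is $D$-self-dual of rank two. It contains the Lagrangian $\Lambda/\tilde L^\perp$, of degree $m-\deg L$. The case $r=1$ and the maximality of $\Lambda$ give $\deg L\le\lfloor m/2\rfloor+g$.

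By Riemann–Roch, a bundle of slope (degree divided by rank) $\mu$ has a line subbundle of degree at least $\lceil\mu\rceil-g$. Hence $F/\Lambda$ has slope at most $\lfloor m/2\rfloor+2g$. The slopes of $\Lambda$ and $F/\Lambda$ add up to $m$, so $\Lambda$ has slope at least $\lceil m/2\rceil-2g$. It therefore contains a line subbundle of degree at least $\lceil m/2\rceil-3g$. ∎

We now work on $\mathbb P^1$, with function field $k=\mathbb C(x)$.

**Lemma 3.** *Let $E$ be a bundle of rank $2N$ on $\mathbb P^1$ that is $0$-self-dual for a form $\sigma$. Let $\Theta$ be a $k$-linear, $\sigma$-self-adjoint map of its rational sections. Assume that:*

1. *$\Theta E_\xi\subset E_\xi$ for finite $\xi$, and $\Theta E_\infty\subset xE_\infty$;*
2. *$f(x,\Theta)=0$, where $f$ has degree $d$ and factors as in Lemma 1;*
3. *$E$ has a $\Theta$-invariant Lagrangian $\Lambda_0$.*

*Then $E$ has a $\Theta$-invariant Lagrangian of degree at least $-\gamma$.*

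*Proof.* Since $\gamma$ is nondecreasing in $d$, we may assume that $f$ is the minimal polynomial of $\Theta$. Write $f=\varphi\psi$ with $\varphi$ irreducible of degree $e$. The field $K=k[y]/(\varphi)$ is the function field of a smooth real curve $\mathcal C$. This curve has a real point and has genus $g\le g_e$. Let $\pi:\mathcal C\to\mathbb P^1$ be the map $x$, of degree $e$.

The space of rational sections of $E$ is the orthogonal sum of $W=\ker\varphi(x,\Theta)$ and $W'=\ker\psi(x,\Theta)$. Let $\mathrm{pr}$ be the projection onto $W$. The space $W$ is a $K$-vector space, with $y$ acting as $\Theta$, and on it $\sigma=\operatorname{Tr}_{K/k}\eta$ for a unique $K$-valued Hermitian form $\eta$. The Lagrangian $\Lambda_0$ splits along $W\oplus W'$, so $\Lambda_W=\Lambda_0\cap W$ is a Lagrangian for $\eta$. Write $\dim_KW=2r$. Summing over the factors of $f$ gives $N\ge d+(r-1)e$.

*Step 1: passage to the smooth curve.* Let $c\in K$ be the class of $\partial f/\partial y$. It is real and nonzero. Put $H=c\eta$. Write
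$$f(x,y)-f(x,u)=(y-u)\sum_{j<d}f_j(x,y)u^j,\qquad \deg f_j\le d-1-j.$$
We claim that, in $K$,
$$H(\mathrm{pr}\,v,\mathrm{pr}\,w)=\sum_{j<d}f_j(x,y)\,\sigma(\Theta^jv,w). \tag{2.3}$$
For $v\in W'$ both sides vanish, because $(y-\Theta)\sum f_j\Theta^j=0$ and $y-\Theta$ is invertible on $K\otimes_k W'$. For $v\in W$, write $\sigma(\Theta^jv,w)=\operatorname{Tr}(y^j\eta(v,\mathrm{pr}\,w))$ as a sum over the roots $y'$ of $\varphi$. The expression $\sum f_j(x,y)y'^j$ equals $c$ for $y'=y$ and vanishes for the other roots. This proves (2.3).

Let $F_0$ be the bundle on $\mathcal C$ generated by $\mathrm{pr}\,E$. Put $D=(d-1)\pi^*(\infty)$, of degree $m=e(d-1)$. The function $y$ is regular above finite points, and $y/x$ is regular above $\infty$. So (2.3) and hypothesis 1 give $F_0\subset F_0^\vee$. Define
$$F=F_0+(\Lambda_W\cap F_0^\vee).$$
Then $F^\vee=F_0^\vee\cap(\Lambda_W+F_0)=F$, so $F$ is $D$-self-dual.

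*Step 2: return to $\mathbb P^1$.* Let $\mathcal R$ be the ramification divisor of $\pi$, of degree $2g-2+2e$, and put $Z=\mathcal R-D-\operatorname{div}c$. For $v\in(\pi_*F(Z))_\xi$ and $w\in E_{\bar\xi}$, the function $\eta(v,\mathrm{pr}\,w)$ belongs to the inverse different $(\pi_*\mathcal O(\mathcal R))_\xi$. Its trace $\sigma(v,w)$ is therefore regular at $\xi$. Self-duality of $E$ gives $\pi_*F(Z)\subset E$.

An isotropic line subbundle $L\subset F$ thus defines a $\Theta$-invariant isotropic subbundle $\mathcal I\subset E$ of rank $e$, with
$$\deg\mathcal I\ge\deg\pi_*L(Z)=\deg L+\deg Z+1-g-e=\deg L-m+g+e-1.$$
Choosing $L$ by Lemma 2, we obtain $\deg\mathcal I\ge-b$, where
$$b=\begin{cases}g_e+\lfloor e(d-e)/2\rfloor,&r=1,\\ 3g_e+\lfloor e(d-e)/2\rfloor,&r\ge2.\end{cases}$$

*Step 3: induction on $N$.* If $N=e$, then $\mathcal I$ is a Lagrangian and $b=g_N$. Otherwise $\mathcal I^\perp/\mathcal I$ satisfies the hypotheses with $N-e$ in place of $N$. An invariant Lagrangian in it is $((\Lambda_0\cap\mathcal I^\perp)+\mathcal I)/\mathcal I$. Any invariant Lagrangian of $\mathcal I^\perp/\mathcal I$ lifts to one of $E$, and its degree changes by $\deg\mathcal I$.

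For the bound $g_N$ it is therefore enough to check that
$$b\le g_N-g_{N-e}=g_e+e(N-e)-1.$$
For $r=1$ this follows from $d\le N$ and $e(N-e)\ge1$. For $r\ge2$ we have $N-e\ge d$, and
$$2g_e+\lfloor e(d-e)/2\rfloor\le e^2-1+e(d-e)=ed-1.$$

For the second bound in $\gamma$ it is enough to check that $b\le\frac32e\max(d-2,0)$. For $e=1$ we have $b=\lfloor(d-1)/2\rfloor$, which satisfies this. For $e\ge2$ we have $b\le\frac32e(e-2)+\frac32e(d-e)$. ∎

### 2.3 A quadrature formula with few negative squares

**Lemma 4.** *For every $n>\gamma+1$ there is a Hermitian form $[\cdot,\cdot]_n$ of finite rank on $V$ with the following properties. The operators $X$ and $Y$ are symmetric for it, it has at most $\gamma$ negative squares, and it agrees with $\langle\cdot,\cdot\rangle$ on $V_{n-\gamma-1}$.*

*Proof.* We use the coordinates of 2.1. For matrices put $a^\#(x)=a(\bar x)^*$. Let $\operatorname{res}$ denote the coefficient of $x^{-1}$ in an expansion at infinity. The formal series
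$$s(x)=\sum_{j\ge0}\big(\langle X^jp_l,p_{l'}\rangle\big)_{l,l'=0}^{N-1}\,x^{-j-1}$$
satisfies $s^\#=s$ and $\langle v,w\rangle=\operatorname{res}(vsw^\#)$. Since $Y$ is symmetric, $\Xi=\Pi s-s\Pi^\#$ contains no negative powers of $x$. Hence $\Xi$ is constant, and $\Xi^\#=-\Xi$.

On $k^N\times k^N$ define
$$\sigma\big((v,a),(w,b)\big)=i(vb^\#-aw^\#),\qquad \Theta(v,a)=(v\Pi,\ a\Pi^\#+v\Xi).$$
Define $E$ at finite points by regularity of $(v,a)$, and at infinity by
$$v=O(x^n),\qquad a-vs=O(x^{-n}).$$
The last condition involves only finitely many terms of $s$.

In the coordinates $(v,a-vs)$, the form $\sigma$ keeps its expression and $\Theta$ becomes $\Pi\oplus\Pi^\#$. So the hypotheses of Lemma 3 hold with $\Lambda_0=\{(0,a)\}$. Note that $\Lambda_0\cong\mathcal O(-n)^N$ and $E/\Lambda_0\cong\mathcal O(n)^N$. Let $\Lambda$ be an invariant Lagrangian with $\deg\Lambda\ge-\gamma$.

*Step 1: $\Lambda$ is a graph.* Suppose that $\mathcal I=\Lambda\cap\Lambda_0\ne0$. Then $\deg\mathcal I\le-n$, so $\deg(\Lambda/\mathcal I)>0$ and $(\Lambda/\mathcal I)(-1)$ has a nonzero global section. Lift this section over $\mathbb C$, and separately near infinity. We obtain $(v,a),(v,a')\in\Lambda$ such that $v\ne0$ and $a$ are polynomial, $\deg v<n$, and $a'-vs=O(x^{-n-1})$. Isotropy gives $(a-a')v^\#=0$. Therefore
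$$\langle v,v\rangle=\operatorname{res}(vsv^\#)=\operatorname{res}(a'v^\#)=\operatorname{res}(av^\#)=0,$$
which is impossible.

Hence $\Lambda=\{(v,v\tilde s)\}$ for a rational matrix $\tilde s$. Isotropy and invariance mean that $\tilde s^\#=\tilde s$ and $\Pi\tilde s-\tilde s\Pi^\#=\Xi$. So
$$[v,w]_n=\operatorname{res}(v\tilde sw^\#)$$
is a Hermitian form on $V$ for which $X$ and $Y$ are symmetric.

*Step 2: counting squares.* The cokernel of the projection $\Lambda\to\mathcal O(n)^N$ has length $nN-\deg\Lambda\le nN+\gamma$. Write this length as $\ell_0+\ell_\infty$, where $\ell_0$ comes from the finite points.

The number $\ell_0$ is the codimension in $V$ of $\{v: v\tilde s\text{ is polynomial}\}$. This subspace is the kernel of $[\cdot,\cdot]_n$, so $\ell_0$ is the rank of that form.

Put $\rho=\tilde s-s$. On the space of rational rows $v=O(x^{n-1})$, which contains $V_n$, consider the form $\Delta(v,w)=\operatorname{res}(v\rho w^\#)$. Its kernel is defined by $v\rho=O(x^{-n-1})$, so its rank is $\ell_\infty$.

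On $V_n$ the form $[\cdot,\cdot]_n-\Delta=\langle\cdot,\cdot\rangle$ is positive definite. Writing $\operatorname{pos}$ and $\operatorname{neg}$ for the numbers of positive and negative squares, we get $nN\le\operatorname{pos}[\cdot,\cdot]_n+\operatorname{neg}\Delta$. Consequently
$$\operatorname{neg}[\cdot,\cdot]_n+\operatorname{pos}\Delta\le\ell_0+\ell_\infty-nN\le\gamma. \tag{2.4}$$

*Step 3: exactness.* Suppose that $\rho=\sum_{j\le\nu}\rho_jx^{j-2n}$ with $\nu\ge1$ and $\rho_\nu\ne0$. Choose a constant row $u$ with $u\rho_\nu u^*\ne0$. On the vectors $x^{n-1-j}u$, $0\le j<\nu$, the form $\Delta$ has the matrix $(u\rho_{j+l+1}u^*)_{j,l}$. This matrix is nonsingular and vanishes below its antidiagonal. It therefore has at least $\lfloor\nu/2\rfloor$ positive eigenvalues, and (2.4) gives $\nu\le2\gamma+1$.

Thus $\rho=O(x^{2\gamma+1-2n})$ in all cases, and $\Delta$ vanishes on $V_{n-\gamma-1}$. ∎

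### 2.4 Proof of (a) and (b)

We first find a subspace $U_n\subset V$ of codimension at most $\gamma$, invariant under $X$ and $Y$, on which $[\cdot,\cdot]_n\ge0$. This is the finite-dimensional Pontryagin argument.

Divide by the kernel of the form. If negative squares remain, then $X$ and $Y$ have a common eigenvector $u$ with $[u,u]_n\le0$. Indeed, a positive common eigenvector can be split off without changing the number of negative squares, and the dimension is finite. The subspace $u^\perp$ is invariant, has codimension one, and has one negative square fewer. Repeating this step at most $\gamma$ times gives $U_n$.

Pass to a subsequence along which, for every $j$, the spaces $U_n\cap V_j$ converge in a Grassmannian to a space $U^j\subset V_j$. Each $U^j$ has codimension at most $\gamma$ in $V_j$, and $U^j+XU^j+YU^j\subset U^{j+1}$. So $U=\bigcup_jU^j$ is invariant under $X$ and $Y$ and has codimension at most $\gamma$.

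In particular, $U$ is a free $\mathbb C[T]$-module of rank $N$. Let $u_1,\dots,u_N$ be a basis, and let $\Phi$ have the rows $R(u_l)$. By the Smith normal form, $\deg\det\Phi=\operatorname{codim}U\le\gamma$.

For a fixed large $j$, choose $u_l^{(n)}\in U_n\cap V_j$ converging to $u_l$. The quotient of $U_n$ by its null vectors is a finite-dimensional Hilbert space, on which $X$ and $Y$ are commuting Hermitian operators. The spectral theorem gives a discrete positive matrix measure $M_n$ with
$$\int a\,d(M_n)_{l,l'}=\big[a(X,Y)u_l^{(n)},u_{l'}^{(n)}\big]_n,\qquad a\in\mathbb C[x,y].$$
By Lemma 4 the right side tends to $\langle a(X,Y)u_l,u_{l'}\rangle$.

All moments of the $M_n$ are thus bounded in $n$. So a subsequence converges weakly, and in every moment, to a positive matrix measure $M$ with
$$\int a\,dM_{l,l'}=\langle a(X,Y)u_l,u_{l'}\rangle.$$
Taking $a=z^j\bar z^{j'}$ gives (2.2). Taking $a=f^2$ shows that $M$ is supported on $\Gamma$.

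If $d\le2$, then $\gamma=0$ and $U=V$. The choice $u_l=t^{l-1}$ then gives $\Phi=I$. ∎

### 2.5 Proof of the converse

Suppose that the rows $e_j$ of the $P_n$ form an orthonormal basis of $L^2(M)$. Comparing Fourier coefficients gives $\bar ze_j=T^*e_j$. Hence $\langle T^*e_j,T^*e_l\rangle=\langle Te_j,Te_l\rangle$, which is normality.

Now suppose that the block matrix is normal. The $(n,n+2)$ block of $JJ^*=J^*J$ reads $A_nC_{n+1}^*=C_n^*A_{n+1}$. So the matrices $G_n=C_n^*A_n^{-1}$ satisfy
$$G_{n+1}=A_n^{-1}G_nA_n. \tag{2.5}$$
By Schur's theorem, choose $\Omega_0$ so that $\Omega_0G_0\Omega_0^*$ is lower triangular. As in [10], successive QR factorizations give unitary matrices $\Omega_{n+1}$ such that each $\Omega_nA_n\Omega_{n+1}^*$ is lower triangular.

Replace $P_n$ by $\Omega_nP_nS$, where $S=P_0^{-1}\Omega_0^*$. By (2.5), all the new $G_n$ are lower triangular, and hence so are the new $C_n^*=G_nA_n$. The new block matrix is therefore normal and $(2N+1)$-diagonal.

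The new $P_n$ have invertible lower triangular leading coefficients. So, for any $h$ of degree $N$, the polynomial $p_{nN+j}(t)=\sum_lt^l(P_n)_{j,l}(h(t))$ has degree $nN+j$. These polynomials satisfy (1.1). ∎

## 3. Examples

### 3.1 Sequences with two Hermitian recurrence relations

Consider an inner product on $\mathbb C[t]$ for which multiplication by each of two real polynomials $h_1,h_2$ is symmetric. Put $h=h_1+ih_2$ and $N=\deg h\ge1$. The orthonormal polynomials satisfy
$$\langle hp_n,p_k\rangle=\langle p_n,(h_1-ih_2)p_k\rangle=0\qquad\text{for }k<n-N.$$
So they obey (1.1). The matrix $J$ is normal, because $X$ and $Y$ are the multiplications by $h_1$ and $h_2$.

The ring $\mathbb C[t]$ is integral over $\mathbb C[h_1,h_2]$. Hence every point of $\Gamma$ has the form $(x,y)=(h_1(t_0),h_2(t_0))$ with $t_0\in\mathbb C$. Non-real values of $t_0$ can contribute isolated points of $\Gamma$, and the next example makes use of them.

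### 3.2 Discrete Sobolev orthogonal polynomials: proof of (c)

**Lemma 5.** *Let $J$ be normal, and let (2.2) hold with $\det\Phi\not\equiv0$ and a positive matrix measure $M$ on $\mathbb C$. If a real polynomial $a$ is nonnegative on $\Gamma$, then the form $\langle a(X,Y)p,q\rangle$ has at most $\deg\det\Phi$ negative squares.*

*Proof.* Let $q=v\Phi$. From $\langle T^{*l}T^jq,q\rangle=\langle T^jq,T^lq\rangle$ and (2.2) we get
$$\langle b(X,Y)q,q\rangle=\int b\;v\,dM\,v^*$$
for every polynomial $b$. The choice $b=f^2$ shows that $M$ is supported on $\Gamma$. The choice $b=a$ then shows that the form is nonnegative on $\mathbb C[z]^N\Phi$, which has codimension $\deg\det\Phi$. ∎

Fix $N\ge3$ and take
$$h_1(t)=t^N,\qquad h_2(t)=(1-t)^N.$$
Let $\mathcal Z$ be the set of non-real $\zeta$ at which both polynomials are real. Its points in the upper half-plane are the apexes of the triangles on $[0,1]$ with base angles $j\pi/N$ and $l\pi/N$, where $j,l\ge1$ and $j+l<N$. So $\mathcal Z$ consists of exactly $g_N$ conjugate pairs. Put
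$$\omega(t)=\prod_{\zeta\in\mathcal Z}(t-\zeta).$$

The algebra $\mathbb C[h_1,h_2]$ is contained in $\{p:p(\zeta)=p(\bar\zeta)\text{ for }\zeta\in\mathcal Z\}$, which has codimension $g_N$ in $\mathbb C[t]$. The algebra also contains polynomials of degrees $N$ and $N-1$. By Sylvester's count, only $g_N$ nonnegative integers lie outside the semigroup generated by $N$ and $N-1$. Hence the two spaces coincide.

In particular, $\omega=a(h_1,h_2)$ for some real polynomial $a$. Every point of $\Gamma$ comes from some $t_0\in\mathbb R\cup\mathcal Z$, and $\omega(t_0)\ge0$ for such $t_0$. Therefore $a\ge0$ on $\Gamma$.

Let $\mu$ be a positive measure on $\mathbb R$ whose moment problem is indeterminate, for instance $e^{-\sqrt{|t|}}\,dt$. For such a measure, $|p(\zeta)|\le\mathrm{const}\cdot\|p\|_\mu$ for all polynomials $p$, locally uniformly in $\zeta\in\mathbb C$ [1, Chapter 2]. By Cauchy's formula the same is true of $p'(\zeta)$. With constants $\lambda_1,\lambda_2>0$ to be chosen, define
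$$\langle p,q\rangle=\int pq^\#\,d\mu+\lambda_1\sum_{\zeta\in\mathcal Z}\frac{(pq^\#)'(\zeta)}{\omega'(\zeta)}+\lambda_2\sum_{\zeta\in\mathcal Z}p(\zeta)\overline{q(\zeta)}. \tag{3.1}$$
This form is Hermitian. Multiplication by $h_1$ and by $h_2$ is symmetric for it, because both polynomials are real on $\mathbb R\cup\mathcal Z$.

Write $|p|_{\mathcal Z}^2=\sum_\zeta|p(\zeta)|^2$. Since $\omega$ vanishes on $\mathcal Z$,
$$\langle\omega p,p\rangle=\int\omega|p|^2\,d\mu+\lambda_1\sum_{\zeta\in\mathcal Z}p(\zeta)\overline{p(\bar\zeta)}. \tag{3.2}$$
The polynomials of degree less than $2g_N$ with $p(\bar\zeta)=-p(\zeta)$ on $\mathcal Z$ form a space of dimension $g_N$. On this space $|\cdot|_{\mathcal Z}$ is a norm, and the last term of (3.2) equals $-\lambda_1|p|_{\mathcal Z}^2$. Fix $\lambda_1$ so large that (3.2) is negative definite on this space.

Next,
$$(pp^\#)'(\zeta)=p'(\zeta)\overline{p(\bar\zeta)}+p(\zeta)\overline{p'(\bar\zeta)}.$$
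So, for a constant $c_0$ independent of $p$ and $\lambda_2$,
$$\langle p,p\rangle\ge\|p\|_\mu^2-\lambda_1c_0\|p\|_\mu|p|_{\mathcal Z}+\lambda_2|p|_{\mathcal Z}^2.$$
Hence (3.1) is an inner product as soon as $4\lambda_2>\lambda_1^2c_0^2$.

By 3.1, its orthonormal polynomials satisfy a normal $(2N+1)$-term recurrence relation with $h(t)=t^N+i(1-t)^N$. The form $\langle a(X,Y)p,q\rangle=\langle\omega p,q\rangle$ has at least $g_N$ negative squares. Lemma 5 gives $\deg\det\Phi\ge g_N$. ∎

## 4. Favard's theorem revisited

Parts (b) and (c) decide when the $P_n$ themselves are orthonormal for a positive measure.

**Corollary.** *For a given $N$, the following are equivalent.*

1. *For every normal recurrence (1.1), the $P_n$ are orthonormal for a positive matrix measure on $\mathbb C$.*
2. *$N\le2$.*

*For arbitrary $N$, such a measure exists whenever $X$ and $Y$ satisfy a nontrivial polynomial equation of degree at most two.*

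*Proof.* If $N\le2$, or if such an equation holds, then $d\le2$ and (b) applies. If $N\ge3$, part (c) excludes $\Phi=I$. ∎

The Hermitian case is the equation $Y=0$. Then $\Gamma=\mathbb R$, and we recover the theorem of [10]. The statement about quadratic equations is a counterpart, for band matrices, of Stochel's theorem on conics [15]; see also [12].

For general $N$, suppose that $\det\Phi$ has no zero on the support of $M$. Then $d\tilde M=\Phi^{-1}\,dM\,(\Phi^{-1})^*$ is a positive matrix measure. By (2.2), the Hermitian form
$$\langle v,w\rangle-\int v\,d\tilde M\,w^*$$
vanishes identically on a subspace of codimension at most $g_N$, so its rank is at most $2g_N$. In this case the $P_n$ are orthonormal for a positive matrix measure on $\Gamma$ plus a form of rank at most $(N-1)(N-2)$.

We do not claim that the zeros of $\det\Phi$ can always be kept off the support. Nor do we claim that the second bound in $\gamma$, which depends on $d$, is optimal for $d\ge3$.
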